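\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathsf{V}}
\def\E{\mathsf{E}}
\def\F{\mathsf{F}}

\title{Periodic liftings and stresses by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borcea and Streinu which identifies the periodic stresses of a planar non-crossing periodic framework with its periodic liftings, modulo constants. By Euler's formula, differences between adjacent vertices and differences between adjacent faces form two orthogonally complementary spaces. Applying this fact once produces the slopes of the lifting, and applying it again produces the heights.
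\end{abstract}

\section{Introduction}
\label{sec:intro}

The forces which keep a planar framework in equilibrium can be read from the creases of a polyhedral surface lying above it. This discovery goes back to Maxwell \cite{M}; complete proofs in both directions are given in \cite{W,CW}.

\medskip\noindent
{\bf Maxwell's Theorem }
{\em The equilibrium stresses of a finite connected non-crossing planar framework correspond one-to-one to its polyhedral liftings, taken modulo affine functions.}

\medskip\noindent
Borcea and Streinu \cite{BS15} found the counterpart for periodic frameworks, and applied it to pseudo-triangulations, auxetics and ultrarigidity. The relevant stresses are the {\em periodic stresses} of their deformation theory \cite{BS10}. These are balanced at the vertices and also against all variations of the lattice of periods.

\paragraph{\bf Our results.}
We give a new proof of their theorem, under the original hypotheses. All terms are defined in Section~\ref{sec:prelim}.

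\medskip\noindent
{\bf Main Theorem \cite{BS15} }
{\em For any planar non-crossing periodic framework $(G,\Gamma,p,\pi)$, the stresses induced by periodic liftings are exactly the periodic stresses. Two periodic liftings induce the same stress if and only if they differ by a constant. Edges of negative, positive and zero stress lift to mountain, valley and flat edges, respectively.}

\medskip\noindent
The proof takes place in the space $\R^m$ of functions on the $m$ edge orbits. This space contains the {\em vertex differences}, of dimension $n+1$, and the {\em face differences}, of dimension $n^*-1$, where $n$ and $n^*$ count the vertex and face orbits. The two subspaces are orthogonal, and $n+n^*=m$, so each is the orthogonal complement of the other. Now the definition of a periodic stress says that its edge forces are orthogonal to the vertex differences. They are therefore face differences, which gives a slope for each face. The resulting rise along the edges is orthogonal to the face differences. It is therefore a vertex difference, which gives a height for each vertex.

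\paragraph{\bf Comparison with the original proof.}
The argument in \cite{BS15} has four stages. An arbitrary equilibrium stress is lifted by summing along paths of faces, with Jordan's theorem ensuring independence of the path (Proposition~2, in the numbering of the arXiv version). The change of this lifting under translations is computed, to decide when it can be made periodic (Propositions~4 and~5). Periodic stresses are shown to be unaffected by passing to a sublattice (Proposition~7). Finally, a large and suitably slanted fundamental parallelogram is constructed, in which the lifting conditions coincide with the stress conditions (Lemma~8).

All four stages are replaced here by one dimension count, Lemma~\ref{lem:complement}. We use neither Maxwell's theorem nor any result of \cite{BS15}. Beyond linear algebra, the proof needs the connectedness of the graph and of its dual, and the angle sum of a polygon. Invariance under passage to a sublattice becomes a corollary.

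\paragraph{\bf Related work.}
The closest work after \cite{BS15} is that of Erickson and Lin \cite{EL} on reciprocal diagrams and Delaunay graphs in flat tori, extended by Lin \cite{L} to stresses of arbitrary sign. They use the results of \cite{BS15} and pursue a different correspondence. Two of their observations anticipate our Proposition~\ref{prop:slopes}. The homology class of a circulation is its weighted sum of edge vectors \cite[Section~2]{EL}, and the stresses of Borcea and Streinu are those whose reciprocal framework has no essential cycles \cite[footnote~1]{EL}; for the latter condition they also point to \cite[Example~3.6]{CW}. Our argument does not construct the reciprocal diagram on the universal cover, and so has no periods of that diagram to compute.

Other recent treatments of liftings use differential forms \cite{KMMS}, cosheaf homology \cite{CGH,CSS} or monodromy along face loops \cite{KSS}. They concern finite frameworks, possibly spanning a closed surface mapped to the plane, so that no lattice of periods is present. We know of no earlier proof of the Main Theorem other than the original one.

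The ingredients we use are classical. Passing from a stress to slopes, and then to heights, is Maxwell's scheme, and testing forces against displacements is the principle of virtual work. Lemma~\ref{lem:complement} is a form, for the torus, of the standard orthogonal decomposition of the edge space of a map on a surface; see Lov\'asz \cite{Lo}. The contribution of this paper is the observation that this single decomposition, with the lattice parameters counted among the vertex parameters, proves the entire theorem.

\paragraph{\bf Organization of the paper.}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:differences} contains the dimension count, and Section~\ref{sec:proof} derives the Main Theorem from it. Section~\ref{sec:applications} records consequences for relaxed periodicity and for frameworks with crossings.

\section{Liftings and stresses}
\label{sec:prelim}

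We keep the setting and the sign conventions of \cite{BS15}.

\paragraph{\bf Planar periodic frameworks.}
Let $G=(\V,\E)$ be a connected simple graph, on which a group $\Gamma\cong\Z^2$ acts freely, with $n$ vertex orbits and $m$ edge orbits, both finite in number. Let $\pi$ be an isomorphism of $\Gamma$ onto a rank two lattice $\Lambda\subset\R^2$. A {\em periodic framework} $(G,\Gamma,p,\pi)$ is given by a placement $p:\V\to\R^2$ such that
$$ p(\gamma v)=p(v)+\pi(\gamma) \qquad (\gamma\in\Gamma,\ v\in\V) $$
and such that all {\em edge vectors} $e_{uv}=p(v)-p(u)$ are non-zero.

The framework is {\em non-crossing} if the segments representing two edges meet only at a common endpoint. Its {\em faces} are then the components of the complement of these segments. As in \cite{BS15}, each face is assumed to be bounded by a simple finite polygon. The group $\Gamma$ acts on the set $\F$ of faces with finitely many orbits, say $n^*$. This action is free, since no bounded face is preserved by a non-zero translation. The dual graph is connected: a generic segment between points of two faces avoids the vertices and crosses finitely many edges.

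\paragraph{\bf Orientation rule.}
We call $(u,v,U,V)$ a {\em tetrad} if the oriented edge $(u,v)$ has the face $U$ on its right and the face $V$ on its left. In that case $(v,u,V,U)$ is a tetrad as well. With the notation $(x,y)^\perp=(-y,x)$, the vector $e_{uv}^\perp$ points into $V$.

\paragraph{\bf Periodic liftings.}
A {\em lifting} is a continuous function $H:\R^2\to\R$ which agrees on each face $U$ with an affine function
$$ H_U(q)=\nu_U\cdot q+C_U. $$
We call $\nu_U$ the {\em slope} of $U$. The lifting is {\em periodic} if $H(q+\lambda)=H(q)$ for all $q\in\R^2$ and $\lambda\in\Lambda$. For a tetrad $(u,v,U,V)$, the function $H_V-H_U$ vanishes at $p(u)$ and $p(v)$. Hence there is a unique number $s_{uv}=s_{vu}$ with
\begin{equation}\label{eq:jump}
\nu_V-\nu_U=s_{uv}\,e_{uv}^\perp .
\end{equation}
These numbers form the stress {\em induced} by $H$. An edge is a {\em mountain}, a {\em valley} or {\em flat} according as $H$ is concave but not affine, convex but not affine, or affine near its interior points.

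\paragraph{\bf Periodic stresses.}
Choose representatives $v_1,\dots,v_n$ of the vertex orbits, placed at $x_1,\dots,x_n$, and a basis $\lambda_1,\lambda_2$ of $\Lambda$. Represent each edge orbit $\beta$ by an oriented edge going from some $v_{i(\beta)}$ to a translate of some $v_{j(\beta)}$. Its edge vector is
$$ e_\beta=x_{j(\beta)}-x_{i(\beta)}+c_\beta^1\lambda_1+c_\beta^2\lambda_2, \qquad c_\beta^1,c_\beta^2\in\Z. $$
The {\em rigidity matrix} is the Jacobian of the $m$ functions $|e_\beta|^2/2$ with respect to $x_1,\dots,x_n,\lambda_1,\lambda_2$. Periodic stresses are the linear dependences among its rows. Written out, this reads as follows.

\begin{definition}\label{def:stress}
A $\Gamma$-invariant function $s:\E\to\R$ is a {\em periodic stress} if
\begin{equation}\label{eq:stress}
\sum_{j(\beta)=k}s_\beta e_\beta-\sum_{i(\beta)=k}s_\beta e_\beta=0\quad(k=1,\dots,n),
\qquad\quad
\sum_\beta c_\beta^l\,s_\beta e_\beta=0\quad(l=1,2).
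\end{equation}
\end{definition}

\noindent
The first $n$ equations express equilibrium at the vertices. The last two come from the lattice.

\section{Vertex and face differences on periodic frameworks}
\label{sec:differences}

An {\em edge function} is a $\Gamma$-invariant real function $\omega$ on oriented edges with $\omega(v,u)=-\omega(u,v)$. It is specified by its values $\omega_\beta$ on the $m$ representatives. Thus edge functions form a Euclidean space $\R^m$, with inner product $\langle\omega,\omega'\rangle=\sum_\beta\omega_\beta\omega'_\beta$. We consider two subspaces.

\paragraph{\bf Vertex differences.}
Call $f:\V\to\R$ {\em quasi-periodic} if, for some $a\in\R^2$,
$$ f(\gamma v)=f(v)+a\cdot\pi(\gamma) \qquad (\gamma\in\Gamma,\ v\in\V). $$
Its {\em vertex difference} is the edge function $df(u,v)=f(v)-f(u)$. Such an $f$ has $n+2$ free parameters, namely the values $f(v_k)$ and the increments $a_l=a\cdot\lambda_l$. In terms of these,
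\begin{equation}\label{eq:df}
(df)_\beta=f(v_{j(\beta)})-f(v_{i(\beta)})+c_\beta^1a_1+c_\beta^2a_2 .
\end{equation}

\paragraph{\bf Face differences.}
For a $\Gamma$-invariant function $g:\F\to\R$, the {\em face difference} is the edge function $\partial g(u,v)=g(V)-g(U)$, where $(u,v,U,V)$ is a tetrad.

\begin{lem}\label{lem:complement}
The vertex differences and the face differences are orthogonal complements of each other in $\R^m$. Moreover, an edge function which sums to zero around every face is a vertex difference.
\end{lem}

\begin{proof}
Choose $n^*$ representatives $W$ of the face orbits. Their counter-clockwise boundaries contain each of the $2m$ orbits of oriented edges exactly once, because an oriented edge has exactly one face on its left. Write $\oint_W\omega$ for the sum of $\omega$ along the boundary of $W$. Since $\omega(u,v)\,\partial g(u,v)=\omega(u,v)g(V)+\omega(v,u)g(U)$, collecting terms by faces gives
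\begin{equation}\label{eq:parts}
\langle\omega,\partial g\rangle=\sum_W g(W)\oint_W\omega .
\end{equation}
For $\omega=df$ each boundary sum telescopes to zero. So the two subspaces are orthogonal.

The graph and its dual are connected, so $df$ and $\partial g$ vanish only for constant $f$ and $g$. The two subspaces thus have dimensions $n+1$ and $n^*-1$. These add up to $m$ by Euler's formula $n+n^*=m$, which one can verify by adding all angles of the faces modulo $\Gamma$. Measured in half-turns, the total is $2n$ when counted by vertices, and $2m-2n^*$ when counted by faces, as a $k$-gon contributes $k-2$.

This proves the first assertion. The second follows from the first and (\ref{eq:parts}).
\end{proof}

\section{Periodic stresses and periodic liftings}
\label{sec:proof}

The first application of the lemma converts the stress equations into slopes.

\begin{prop}\label{prop:slopes}
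A $\Gamma$-invariant function $s:\E\to\R$ is a periodic stress if and only if there is a $\Gamma$-invariant family of vectors $(\nu_U)_{U\in\F}$ satisfying (\ref{eq:jump}) for all tetrads.
\end{prop}

\begin{proof}
By (\ref{eq:df}), the left-hand sides in (\ref{eq:stress}) are the coefficients of the $n+2$ free parameters of $f$ in the sum $\sum_\beta(df)_\beta\,s_\beta e_\beta$. Hence $s$ is a periodic stress exactly when both coordinates of $s_{uv}e_{uv}$, viewed as edge functions, are orthogonal to all vertex differences. By Lemma~\ref{lem:complement}, this means that both coordinates are face differences. Equivalently, both coordinates of $s_{uv}e_{uv}^\perp$ are face differences, which is (\ref{eq:jump}).
\end{proof}

\noindent
The second application converts the slopes into heights.

\medskip\noindent
{\bf Main Theorem }
{\em For any planar non-crossing periodic framework $(G,\Gamma,p,\pi)$, the stresses induced by periodic liftings are exactly the periodic stresses. Two periodic liftings induce the same stress if and only if they differ by a constant. Edges of negative, positive and zero stress lift to mountain, valley and flat edges, respectively.}

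\begin{proof}
A periodic lifting has $\Gamma$-invariant slopes. The stress it induces is therefore $\Gamma$-invariant, and is periodic by Proposition~\ref{prop:slopes}.

Conversely, let $s$ be a periodic stress and take $(\nu_U)$ from Proposition~\ref{prop:slopes}. By (\ref{eq:jump}), the two faces of a tetrad give the same value
$$ \omega(u,v)=\nu_U\cdot e_{uv}=\nu_V\cdot e_{uv}. $$
This edge function sums to zero around every face $W$, since the edge vectors of $W$ do and $\nu_W$ is a common factor. By Lemma~\ref{lem:complement}, $\omega=df$ for a quasi-periodic $f$, with some vector $a$. Replace every $\nu_U$ by $\nu_U-a$, and $f(v)$ by $f(v)-a\cdot p(v)$. This preserves (\ref{eq:jump}) and the relation $\omega=df$, and makes $f$ invariant under $\Gamma$.

The relation $\omega=df$ says that $C_U=f(v)-\nu_U\cdot p(v)$ is the same for all vertices $v$ of a face $U$. The affine functions $H_U(q)=\nu_U\cdot q+C_U$ thus take the values $f(v)$ at the vertices of their faces. They consequently agree at common vertices and along common edges, and define a lifting $H$. It induces $s$ by (\ref{eq:jump}), and it is periodic because $f$ and $\nu$ are $\Gamma$-invariant.

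If two periodic liftings induce the same stress, their difference has the same slope on all faces, by (\ref{eq:jump}). It is then affine and periodic, hence constant. Conversely, adding a constant changes no slope.

Finally, near an interior point of the edge of a tetrad $(u,v,U,V)$, equation (\ref{eq:jump}) gives
$$ H(q)=H_U(q)+s_{uv}\max\{0,\ e_{uv}^\perp\cdot(q-p(u))\}. $$
This is a mountain for $s_{uv}<0$, a valley for $s_{uv}>0$, and flat for $s_{uv}=0$.
\end{proof}

\noindent
{\bf Comment.} The two sets of lattice parameters in the proof are the same vector $a$, in two roles. In Proposition~\ref{prop:slopes} it accounts for the last two equations in (\ref{eq:stress}). In the construction of $H$ it is the overall tilt which must be removed to make the lifting periodic.

\begin{examp}{\bf (A pleated square grid)}\
Take the unit square grid with $\Lambda=2\Z\times\Z$, so that $(n,m,n^*)=(2,4,2)$. A $\Gamma$-invariant stress in equilibrium at the vertices has one value $t$ on all horizontal edges, and values $t_0$ and $t_1$ on the even and odd vertical lines. Face differences vanish on horizontal edges and take opposite values on the two orbits of upward edges. The stress is therefore periodic exactly when $t=0$ and $t_0+t_1=0$. It is then induced by $H(x,y)=\frac{t_0}{2}\,\mathrm{dist}(x,2\Z)$.
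\end{examp}

\section{Relaxations and crossings}
\label{sec:applications}

\paragraph{\bf Relaxation of periodicity.}
The next statement is Proposition~7 of \cite{BS15}, where it is a step towards the Main Theorem. For non-crossing frameworks it can now be deduced from that theorem.

\begin{prop}\label{prop:relax}
Let $(G,\Gamma,p,\pi)$ be non-crossing and let $\tilde\Gamma\subset\Gamma$ have finite index. A $\Gamma$-invariant function $s:\E\to\R$ is a periodic stress for $\Gamma$ if and only if it is one for $\tilde\Gamma$.
\end{prop}

\begin{proof}
A $\Gamma$-periodic lifting is also $\tilde\Gamma$-periodic, which gives one implication. For the other, let $H$ be a $\tilde\Gamma$-periodic lifting inducing $s$, and let $\lambda\in\Lambda$. The translate $H(q+\lambda)$ also induces $s$, so $H(q+\lambda)-H(q)$ is a constant. Since $H$ is bounded, this constant is zero. Thus $H$ is $\Gamma$-periodic.
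\end{proof}

\paragraph{\bf Frameworks with crossings.}
Keep the faces and tetrads of a non-crossing framework, but let $(p',\pi')$ be any other periodic placement of $(G,\Gamma)$. A periodic lifting is now understood as a family of affine functions $(H_U)_{U\in\F}$ such that $H_U(p'(v))=H_V(p'(v))$ whenever $v$ is a common vertex of $U$ and $V$, and $H_{\gamma U}(q+\pi'(\gamma))=H_U(q)$ for all $\gamma\in\Gamma$.

\begin{prop}\label{prop:crossing}
Formula (\ref{eq:jump}) identifies the periodic liftings of $(G,\Gamma,p',\pi')$, modulo constants, with its periodic stresses.
\end{prop}

\begin{proof}
As $a$ ranges over $\R^2$, the map $\gamma\mapsto a\cdot\pi'(\gamma)$ ranges over all homomorphisms $\Gamma\to\R$. So the two subspaces in Lemma~\ref{lem:complement} do not depend on the placement, and the lemma remains valid. The proof of Proposition~\ref{prop:slopes} and the construction of the functions $H_U$ then apply unchanged. For uniqueness, a lifting with zero stress has $H_U=H_V$ for adjacent faces, since these functions have the same slope and a common value. It is thus a single periodic affine function, that is, a constant.
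\end{proof}

\medskip\noindent
{\bf In conclusion,} the periodic Maxwell correspondence rests on one count in the quotient graph. The same count finds both the slopes and the heights, and it holds for every periodic placement of that graph.

\begin{thebibliography}{99}

\bibitem{BS10}
C.~S. Borcea and I.~Streinu.
Periodic frameworks and flexibility.
{\em Proc. R. Soc. A} 466 (2010), 2633--2649.

\bibitem{BS15}
C.~S. Borcea and I.~Streinu.
Liftings and stresses for planar periodic frameworks.
{\em Discrete Comput. Geom.} 53 (2015), 747--782. arXiv:1501.03549.

\bibitem{CGH}
Z.~Cooperband, R.~Ghrist and J.~Hansen.
A cosheaf theory of reciprocal figures: planar and higher genus graphic statics.
arXiv:2311.12946 (2023).

\bibitem{CSS}
Z.~Cooperband, B.~Schulze and B.~Smith.
Maxwell--Cremona liftings with bending moments via homological methods.
arXiv:2612.05697 (2026).

\bibitem{CW}
H.~Crapo and W.~Whiteley.
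Plane self stresses and projected polyhedra I: the basic pattern.
{\em Structural Topology} 20 (1993), 55--78.

\bibitem{EL}
J.~Erickson and P.~Lin.
A toroidal Maxwell--Cremona--Delaunay correspondence.
{\em J. Comput. Geom.} (2022). arXiv:2003.10057.

\bibitem{KMMS}
O.~Karpenkov, F.~Mohammadi, C.~M\"uller and B.~Schulze.
A differential approach to Maxwell--Cremona liftings.
arXiv:2312.09891 (2023).

\bibitem{KSS}
O.~Karpenkov, B.~Servatius and H.~Servatius.
Liftings of surfaces in the plane.
arXiv:2505.18841 (2025).

\bibitem{L}
P.~Lin.
A note on toroidal Maxwell--Cremona correspondences.
arXiv:2009.12205 (2020).

\bibitem{Lo}
L.~Lov\'asz.
Discrete analytic functions: an exposition.
In {\em Surveys in Differential Geometry IX}, International Press, 2004, 241--273.

\bibitem{M}
J.~C. Maxwell.
On reciprocal figures, frames, and diagrams of forces.
{\em Trans. Roy. Soc. Edinburgh} 26 (1870), 1--40.

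\bibitem{W}
W.~Whiteley.
Motions and stresses of projected polyhedra.
{\em Structural Topology} 7 (1982), 13--38.

\end{thebibliography}

\end{document}
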